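\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}

\newcommand{\I}{\mathbb I}
\newcommand{\ho}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[The exact synchronization set in every signature]{The exact synchronization set for the $\alpha$-deformations of continued fractions of every signature $(m,n,\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calta, Kraaikamp and Schmidt attached a one-parameter family of continued fraction maps to each triangle group of signature $(m,n,\infty)$. For $m=3$ they proved that the orbits of the two endpoints synchronize for almost every parameter. We decide synchronization at every parameter, for all $m,n\ge3$. It fails exactly when the digits of the left endpoint are $\lfloor k\theta\rfloor-\lfloor(k-1)\theta\rfloor$ for some real $\theta>(m-1)/(mn-m-n)$. The synchronization intervals correspond to the rational $\theta$, and we give their endpoints, digits and exponents. We then find the Hausdorff measure of the exceptional set, and its packing measure up to constants, for every gauge function. Finally, we give an asymptotic formula for the measure of the set of parameters that have not synchronized after $N$ steps.
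\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Fix integers $m,n\ge3$ and put
\[
\mu=2\cos\frac{\pi}{m},\qquad \nu=2\cos\frac{\pi}{n},\qquad t=\mu+\nu,\qquad \rho_0=\frac{m-1}{mn-m-n}.
\]
Calta, Kraaikamp and Schmidt \cite{CKS} introduced maps $T_\alpha=T_{m,n,\alpha}$, recalled in \S\ref{ss:basics}, on the interval with endpoints $\ell=(\alpha-1)t$ and $r=\alpha t$. \emph{Synchronization} occurs at $\alpha$ if $T_\alpha^i(\ell)=T_\alpha^j(r)$ for some $i,j\ge0$. Let $\mathcal E=\mathcal E_{m,n}$ be the set of $\alpha\in(0,1)$ at which it does not occur. The main theorem of \cite{CKS} is that $\mathcal E_{3,n}$ has Lebesgue measure zero. We determine $\mathcal E_{m,n}$ for all $m$ and $n$.

\begin{Thm}\label{t:main}
For each real $\theta>\rho_0$ the continued fraction in
\begin{equation}\label{e:xi}
(1-\xi(\theta))\,t=\cfrac{1}{\nu+d_1t-\cfrac{1}{\nu+d_2t-\cfrac{1}{\ddots}}}\,,\qquad d_k=\lfloor k\theta\rfloor-\lfloor(k-1)\theta\rfloor,
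\end{equation}
converges. The function $\xi:(\rho_0,\infty)\to(0,1)$ so defined is strictly increasing and right-continuous, and the following hold.
\begin{enumerate}
\item[(i)] $\mathcal E=\{\xi(\theta):\theta>\rho_0\}$.
\item[(ii)] The complement of $\mathcal E$ in $(0,1)$ is the disjoint union of the nonempty intervals
\[
J_{p/q}=\Big[\lim_{\theta\uparrow p/q}\xi(\theta),\ \xi(p/q)\Big),
\]
where $p/q>\rho_0$ runs through the fractions in lowest terms.
\item[(iii)] Put $p'=(n-1)p-q$, $q'=(m-1)p'-p$ and $j_0=\min\{q',p'-1\}$. For every $\alpha\in J_{p/q}$,
\[
T_\alpha^{q+1}(\ell)=T_\alpha^{j_0+1}(r)\qquad\text{or}\qquad T_\alpha^{q+1}(\ell)=T_\alpha^{j_0+2}(r).
\]
\end{enumerate}
\end{Thm}

The digits of both endpoints on $J_{p/q}$ are given in Lemma~\ref{l:digits}. They form palindromes, governed for every $m$ by the tree of words that \cite{CKS} found for $m=3$; see \S\ref{ss:tree}.

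The remaining two theorems are new also for $m=3$. A \emph{gauge} is a continuous nondecreasing function $h:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. We write $\mathcal H^h$ and $\mathcal P^h$ for the associated Hausdorff and packing measures.

\begin{Thm}\label{t:size}
Let $h$ be any gauge, and let $\Gamma\subset(0,1)$ be a compact interval whose interior meets $\mathcal E$.
\begin{enumerate}
\item[(i)] If the series
\begin{equation}\label{e:series}
\sum_{N\ge1}\frac1{N^3\,h(e^{-N})}
\end{equation}
diverges, then $\mathcal H^h(\mathcal E)=0$. If it converges, then $\mathcal H^h(\mathcal E\cap\Gamma)=\infty$.
\item[(ii)] Let $\Lambda=\limsup_{s\to0}h(s)\log^2 s\in[0,\infty]$. There are constants $c,c'>0$, depending only on $m,n,\Gamma$, with $c\Lambda\le\mathcal P^h(\mathcal E\cap\Gamma)\le c'\Lambda$.
\end{enumerate}
\end{Thm}

For example, if $h(s)=|\log s|^{-2}(\log|\log s|)^{\beta}$ near $0$, then $\mathcal H^h(\mathcal E)=0$ exactly when $\beta\le1$. No gauge gives $\mathcal E$ positive finite Hausdorff measure, whereas $|\log s|^{-2}$ is an exact packing gauge for $\mathcal E\cap\Gamma$. In particular $\mathcal E$ is Lebesgue null, and its Hausdorff and packing dimensions are zero.

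\begin{Thm}\label{t:rate}
The set of $\alpha\in(0,1)$ for which there are no $i,j\le N$ with $T_\alpha^i(\ell)=T_\alpha^j(r)$ has Lebesgue measure
\[
\frac{mn-m-1}{t^2\,N}+O(N^{-2})\qquad(N\to\infty).
\]
\end{Thm}

The main step is Proposition~\ref{p:relation}. We cut one hole in the interval for each endpoint. The orbit of $\ell$ enters its hole if and only if the orbit of $r$ enters the other, and the two points of entry are then related by a single group element, the same for all parameters. This reduces the question to the orbit of $\ell$ alone, which is described by the rotation number of a circle map.

\subsection{Motivation}
Synchronization, also called matching, controls the natural extensions and the entropy of many families of continued fractions; see \cite{CT,KSS} for Nakada's family. The case $m=3$ of the present family is described in \cite{CKS} by induction along a tree of words $\mathcal V$, separately on three ranges of $\alpha$. The sequel \cite{CKS2} deduces the continuity of the entropy. In \S1.2 of that paper the authors state their expectation that, for $m>3$ too, synchronization has full measure and $\mathcal V$ describes the intervals. Theorems~\ref{t:main} and~\ref{t:size} confirm both expectations. From \cite{CKS} we take the element $C^{-1}AC$, which appears there for small $\alpha$, and the periodic orbit at $\alpha=0$. The proofs below do not depend on the results of that paper.

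The closest model for Theorem~\ref{t:main} concerns the modular group. For the maps of Katok and Ugarcovici \cite{KU} on their critical line, Carminati, Isola and Tiozzo \cite{CIT} index the matching intervals by Farey words and show that the complement has Hausdorff dimension zero. The use of expanding circle maps with a flat piece goes back to Boyd \cite{B} and Veerman \cite{V}.

Questions like those of Theorem~\ref{t:size} have been studied for contracted rotations. There the parameters of irrational rotation number form a set of dimension zero, by Laurent and Nogueira \cite{LN}. Janson and \"Oberg \cite{JO} showed that its Hausdorff measure is finite for $|\log s|^{-2}$ and positive for $|\log s|^{-1}$. Logarithmic gauges in that setting are also the subject of the recent preprint \cite{Log}. We claim no priority for what the arguments of Section~\ref{s:size} would give for contracted rotations.

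\subsection{The basics of the maps}\label{ss:basics}
The group $G=G_{m,n}$ is generated by the M\"obius transformations
\[
Ax=x+t,\qquad Bx=-\nu-\frac1x,\qquad Cx=\mu-\frac1x,\qquad\text{with } C=AB.
\]
It is the Fuchsian triangle group of signature $(m,n,\infty)$, and thus the free product of the cyclic groups $\langle B\rangle$ and $\langle C\rangle$, of orders $n$ and $m$. We do not assume $m\le n$.

Let $\I=[\ell,r)$. For real $x$, let $\langle x\rangle$ be the point of $\I$ congruent to $x$ modulo $t$. For $x\in[\ell,r]$,
\[
T_\alpha(x)=\langle C^lx\rangle,\qquad\text{where $l\ge1$ is least with } C^lx\notin\I .
\]
This leaves $T_\alpha$ undefined when $C^lx=\infty$. We make the usual convention $\langle\infty\rangle=0$. It matters only for the countably many $\alpha$ with $\ell\in G\cdot\infty$.

It is easier to work with the slower map
\[
R(x)=\langle Cx\rangle=\langle Bx\rangle,\qquad\text{and we put}\qquad \ell_k=R^k(\ell),\quad r_k=R^k(r).
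\]
(In \cite{CKS} these symbols denote $T_\alpha$-orbits.) With $l$ as above, $T_\alpha(x)=R^l(x)$. So the $T_\alpha$-orbit is obtained from the $R$-orbit by keeping the point $R(y)$ exactly when $Cy\notin\I$.

\subsection{Geometric perspective}
We use three elementary facts.
\begin{enumerate}
\item[(G1)] $B$ and $C$ increase on each of the two open half-lines. Since $\mu,\nu<2$, we have $Cx<x$ for $x>0$ and $Bx>x$ for $x<0$. In particular $Br<\ell$ and $C\ell>r$.
\item[(G2)] In the coordinate $x=\sin\phi/\sin(\phi+\pi/m)$, $\phi\in\mathbb R/\pi\mathbb Z$, the map $C^{-1}$ is the rotation by $\pi/m$. Hence every $C$-orbit has $m$ points. For $x>0$, a half-open interval with endpoints $Cx$ and $x$ meets every $C$-orbit exactly once. The $C^{-1}$-orbit of $0$ runs in order through $0<1/\mu<\dots<\mu<\infty$.
\item[(G3)] Likewise the $B$-orbit of $\infty$ runs in order through $-\infty<-\nu<\dots<-1/\nu<0$. So for $x\le-\nu$ we have $x<Bx<\dots<B^{n-2}x\le0$ and $B^{n-3}x\le-1/\nu$. Here $B^{n-2}x=0$ only if $x=-\nu$.
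\end{enumerate}

\subsection{Holes, digits, symmetry}
The reflection $x\mapsto-x$ turns $\I$ into an interval that is closed on the right. We therefore also allow the \emph{opposite convention} $\I=(\ell,r]$, with $\langle\,\cdot\,\rangle$ and $R$ changed accordingly. The symbol $\ho{a,b}$ means $[a,b)$ in the standard convention and $(a,b]$ in the opposite one. The standard convention is in force unless we say otherwise.

Let
\[
E=C^{-1}AC=B^{-1}C,\qquad Ex=\frac{x}{1-tx}.
\]
Then $\ell<E\ell<0<E^{-1}r<r$. We split $\I$ in two ways, as $D\cup H$ and as $H'\cup D'$:
\[
D=\ho{\ell,E\ell},\quad H=\ho{E\ell,r},\qquad H'=\ho{\ell,E^{-1}r},\quad D'=\ho{E^{-1}r,r}.
\]
The \emph{holes} $H$ and $H'$ satisfy $H=EH'$. Since $CE=AC$,
\begin{equation}\label{e:merge}
R(Ey)=R(y)\qquad(y\in H').
\end{equation}

\begin{Def}
The \emph{entry times}, possibly infinite, are
\[
q=q(\alpha)=\inf\{k\ge1:\ell_k\in H\},\qquad q'=q'(\alpha)=\inf\{k\ge1:r_k\in H'\}.
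\]
The \emph{left digits} $d_k$ (for $k\le q$) and \emph{right digits} $d_k'$ (for $k\le q'$) are the integers with
\[
\ell_k=B\ell_{k-1}-d_kt,\qquad r_k=Cr_{k-1}+d_k't.
\]
They are nonnegative by (G1). When $q$, respectively $q'$, is finite, we put $p=1+d_1+\dots+d_q$, respectively $p'=1+d'_1+\dots+d'_{q'}$.
\end{Def}

The reflection takes the system $(m,n,\alpha)$ in one convention to the system $(n,m,1-\alpha)$ in the other. It exchanges $B$ with $C$, $E$ with $E^{-1}$, $\ell$ with $r$, and primed with unprimed objects. We call this \emph{the symmetry}.

\section{Dynamics in the case of $\alpha=0$}

Let $S=T_0$. Thus $S(x)=Bx-dt\in[-t,0)$ for $x\in[-t,0)$, where $d\ge0$ is the \emph{digit} of $x$. For any $\alpha$, an $R$-orbit is an $S$-orbit as long as it stays negative. The map $S$ is not expanding, but it is eventually expanding away from $-t$.

\begin{Lem}\label{l:expand}
For each $\delta\in(0,1]$ there are $c>0$ and $\lambda>1$ with the following property. If $x,Sx,\dots,S^{k-1}x$ all lie in $[-t+\delta,0)$, then $\prod_{i<k}(S^ix)^{-2}\ge c\lambda^k$.
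\end{Lem}

\begin{proof}
The product is the derivative $(S^k)'(x)$, taken from the right. Put $\beta_j=\sin(j\pi/n)/\sin(\pi/n)$ and $\gamma_j=\sin(j\pi/m)/\sin(\pi/m)$. These are at least $1$ for $1\le j<n$ and $1\le j<m$ respectively. By induction,
\[
(B^{-j})'(w)=(\beta_jw+\beta_{j+1})^{-2},\qquad (C^j)'(w)=\big(\gamma_j(w-\mu)+\gamma_{j+1}\big)^{-2}.
\]
We cut the orbit into blocks of two kinds.

A \emph{short block} starts at a point $x\in[-\nu,0)$. By (G3) there is a $j$ with $1\le j\le n-2$ such that $w=B^jx$ is the first nonnegative $B$-iterate. Then $S^jx=w-dt$ with $d\ge1$, and $(S^j)'(x)\ge(1+w)^2$. If $S^jx\ge-t+\delta$, then $w\ge\delta$.

A \emph{long block} starts at a point $x\in[-t,-\nu)$. Put $u=x+t\in[0,\mu)$. By (G3) the points $x,\dots,B^{n-2}x$ are negative, and $B^{n-1}x=C^{-1}u>0$. If $C^{-1}u<\mu$, then $S^{n-1}x=C^{-1}u-t<-\nu$ and we repeat. By (G2) there is a first $j$, with $1\le j\le m-2$, such that $w=C^{-j}u\ge\mu$. Then $S^{j(n-1)}x=w-dt$ with $d\ge1$, and the derivative along the block is $1/(C^j)'(w)\ge(1+w-\mu)^2$. If the next block is also long, then $d\ge2$, so $w\ge t$ and this derivative is at least $4$.

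Each block has fewer than $mn$ steps. Any two consecutive blocks that begin and end within $x,\dots,S^{k-1}x$ contribute at least $(1+\delta)^2$. At most $2mn$ factors remain, and each is at least $t^{-2}$.
\end{proof}

\begin{Lem}\label{l:cyl}
Suppose that the $S$-orbit of $x$ lies in $[-t+\delta,0)$ and has digits $d_1,d_2,\dots$. Put $x^{(k)}=B^{-1}A^{d_1}\cdots B^{-1}A^{d_k}0$. Then $0<x^{(k)}-x\le t/(c\lambda^k)$. Every $x'\ge x$ with the same first $k$ digits lies in $[x,x^{(k)})$.
\end{Lem}

\begin{proof}
Each branch of $S$ is increasing, and its image is an interval with right endpoint $0$. By induction, $[x,x^{(k)})$ is the set of $x'\ge x$ with digits $d_1,\dots,d_k$, and $S^k$ maps it onto $[S^kx,0)$. Its points satisfy $S^ix'\ge S^ix$ for $i\le k$, so Lemma~\ref{l:expand} applies to all of them.
\end{proof}

Since $B^{-1}A^dx=-1/(\nu+dt+x)$, the numbers $-x^{(k)}$ are the convergents of a continued fraction of the shape \eqref{e:xi}.

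\begin{Eg}[{compare \cite[\S2]{CKS}}]\label{e:zero}
The orbit of $-t$ consists of a long block with $j=m-2$ and $w=\mu$, followed by a short block with $j=n-2$ and $w=0$. So $-t$ is periodic, with period $(m-2)(n-1)+n-2=mn-m-n$ and digit sum $m-1$. Each point $x$ of the orbit has $Bx\le\mu$, that is, $x\le-1/t$.
\end{Eg}

\section{One synchronization relation for all $\alpha$}

In this section we prove the following.

\begin{Prop}\label{p:relation}
Let $\alpha\in(0,1)$. In either convention, $q$ is finite if and only if $q'$ is finite. In that case
\begin{equation}\label{e:relation}
\ell_q=E\,r_{q'},\qquad q=(n-1)p-p',\qquad q'=(m-1)p'-p.
\end{equation}
\end{Prop}

The statement is invariant under the symmetry. So we assume throughout the proof that $r\le\mu$, that is, $\ell\le-\nu$.

\subsection{The right orbit}
Put
\[
Y=\ho{Br,E^{-1}r}=\ho{Br,\ell}\cup H'.
\]
Since $CE^{-1}=B$, the interval $Y$ meets each $C$-orbit exactly once, by (G2). For $u\in D'\cup\{r\}$ we have $Cu<u$ and $Cu\in\ho{Br,r}=Y\cup D'$. Therefore
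\begin{equation}\label{e:right}
\text{the $C$-iterates of $u\in D'\cup\{r\}$ decrease within $D'$ until they land in $Y$.}
\end{equation}
Each such step that ends in $\I$ is a step of $R$ with right digit $0$.

\subsection{The central interval}
Put $\ell^*=B^{n-2}\ell=B^{-2}\ell$. Note that $E\ell>-1/t>-1/\nu$. By (G3) we have $\ell_k=B^k\ell$ with $d_k=0$ for $k\le n-2$, and $\ell_k\in D$ for $1\le k\le n-3$.

Suppose that $\ell^*\in H$. Then $q=n-2$ and $p=1$. From $B^{-1}\ell=C^{-1}r$ we get $C^{m-2}r=C^{-2}r=E^{-1}\ell^*\in H'$. By \eqref{e:right}, $q'=m-2$, $p'=1$ and $r_{q'}=E^{-1}\ell^*$. Thus \eqref{e:relation} holds.

\subsection{The left orbit}
From now on suppose that $\ell^*\in D$. Put $z=B\ell^*=B^{-1}\ell=C^{-1}r$. From $\ell^*\le E\ell<0$ we get $\ell<-\nu$ and $r<z\le C\ell$. Let
\[
K=\ho{r,z}\subset W=\ho{r,C\ell},\qquad\text{so that}\qquad BK=\ho{Br,\ell},\quad CK=\ho{Cr,r}.
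\]
Let $w\in W$. Then $w-t\in\ho{\ell,B\ell}$, and $B^k(w-t)\in\ho{B^k\ell,B^{k+1}\ell}\subset D$ for $0\le k\le n-3$. The next $B$-iterate is
\[
w^*=B^{n-2}(w-t)=B^{-1}C^{-1}w=EC^{-2}w,
\]
and it lies in $\ho{\ell^*,z}=\ho{\ell^*,E\ell}\cup H\cup K$. So the $R$-orbit of $w-t$ does exactly one of three things.
\begin{enumerate}
\item[(a)] If $w^*\in\ho{\ell^*,E\ell}$, then $C^{-1}w=Bw^*\in\ho{z,C\ell}\subset W$, and $C^{-1}w>w$. The orbit stays in $D$ and reaches $C^{-1}w-t$ after $n-1$ steps, with digit sum $1$.
\item[(b)] If $w^*\in H$, then $C^{-2}w\in H'$. The orbit first enters $H$ at $w^*$, after $n-2$ steps, with digit sum $0$.
\item[(c)] If $w^*\in K$, then $C^{-1}w\in BK$. The orbit stays in $D$ and reaches $w^*-t$ after $n-2$ steps, with digit sum $1$.
\end{enumerate}

\subsection{Both orbits together}
A \emph{station} is a point $x\in K$ together with times $i,j\ge0$ that satisfy the following three conditions.
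\begin{itemize}
\item $\ell_i=x-t$ and $r_j=\langle Cx\rangle$; write the latter as $Cx+kt$.
\item None of $\ell_1,\dots,\ell_i$ is in $H$, and none of $r_1,\dots,r_{j-1}$ is in $H'$.
\item The integers $s=d_1+\dots+d_i$ and $s'=d'_1+\dots+d'_j-k$ satisfy
\begin{equation}\label{e:station}
i=(n-1)s-s',\qquad j=(m-1)s'-s+1.
\end{equation}
\end{itemize}
There is a first station. In the standard convention take $x=r$ and $(i,j)=(0,1)$, so that $s=s'=0$. In the opposite convention take $x=z$ and $(i,j)=(n-1,0)$, so that $s=1$ and $s'=0$.

\begin{proof}[End of the proof of Proposition~\ref{p:relation}]
Start from any station. Since $C$-orbits are finite, the left orbit makes some number $a\ge0$ of moves (a), and then a move (b) or (c) with $w=C^{-a}x$. Put $y=C^{-2}w$ in case (b) and $y=C^{-1}w$ in case (c). In both cases $y$ is the unique point of $Y$ in the $C$-orbit of $x$.

We have $Cx\in CK\subset Y\cup D'$. By \eqref{e:right} there is a $b\ge1$ with $Cx,\dots,C^{b-1}x\in D'$ and $C^bx=y$. The points
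\[
C^bx<\dots<Cx<x<C^{-1}x<\dots<C^{-a}x
\]
are distinct, so $a+b+1\le m$. Comparing the two expressions for $y$ gives
\[
a+b+2=m\ \text{ in case (b)},\qquad a+b+1=m\ \text{ in case (c)}.
\]

\emph{Case (b).} Here $y\in H'$, so $Cx\in\I$ and $k=0$. Both orbits enter their holes, at $r_{q'}=y$ and $\ell_q=w^*=Ey$, with
\[
q=i+(n-1)a+n-2,\quad p=s+a+1,\qquad q'=j+b-1,\quad p'=s'+1.
\]
(We have $j+b-1\ge1$ because $r_0\notin H'$.) Together with \eqref{e:station} and $b=m-2-a$, these give \eqref{e:relation}.

\emph{Case (c).} Put $\tilde x=w^*=B^{-1}y\in K$. Then $C\tilde x=C^bx+t$. The left orbit is at $\tilde x-t$ at time $i+(n-1)(a+1)-1$, and $s$ has increased by $a+1$. The right orbit is at $\langle C^bx\rangle=\langle C\tilde x\rangle$ at time $j+b-1$. The sum of the right digits up to that time is $s'+\kappa$, where $\langle C^bx\rangle=C^bx+\kappa t$. So $s'$ has increased by $1$. Since $b-1=(m-1)-(a+1)$, the equations \eqref{e:station} persist, and we have reached a new station.

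If case (b) ever occurs, we are done. Otherwise there are infinitely many stations, and $i\to\infty$. A passage with $b=1$ increases $Cx$ by $t$, and $CK$ is bounded. So $b\ge2$ infinitely often, and $j\to\infty$ too. Hence $q=q'=\infty$.
\end{proof}

\section{The synchronization intervals}

\subsection{A family of circle maps}
For $\alpha\in[0,1)$ define $F=F_\alpha:\mathbb R\to\mathbb R$ by
\[
F(x)=Bx\ \text{ on }[\ell,E\ell],\qquad F(x)=B\ell+t\ \text{ on }[E\ell,r],\qquad F(x+t)=F(x)+t.
\]
As $BE\ell=B\ell+t$, this map is continuous and nondecreasing. On $[-t,0)$ it equals $\min\{\max\{Bx,B\ell\},B\ell+t\}$. So $F_\alpha(x)$ is nondecreasing in $\alpha$, and it is Lipschitz in $(\alpha,x)$ for $\alpha$ bounded away from $1$.

Let $\rho(\alpha)=\lim_k F_\alpha^k(x)/(kt)$ be its rotation number. We use the following standard properties of continuous nondecreasing maps of degree one; see \cite[\S3.7]{ALM}.
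\begin{enumerate}
\item[(R1)] $\rho$ is continuous and nondecreasing in $\alpha$.
\item[(R2)] If $F^k(x)\ge x+jt$ for some $x$, then $\rho\ge j/k$. The same holds with both inequalities reversed.
\item[(R3)] If $\rho=a/b$ in lowest terms, then $F^b(x)=x+at$ for some $x$, and every periodic orbit modulo $t$ has least period $b$.
\end{enumerate}
Since $-1/t<E(-t)$, Example~\ref{e:zero} gives $\rho(0)=\rho_0$. Applying (R2) to $F(\ell)=B\ell$ gives
\begin{equation}\label{e:large}
\rho(\alpha)=\frac1{t^2(1-\alpha)}+O(1).
\end{equation}

\subsection{The digits of the endpoints}
For a positive fraction $a/b$ in lowest terms, let $\mathbf w(a/b)$ be the word of length $b$ whose first $k$ letters sum to $\lfloor ka/b\rfloor$ for $k<b$, and to $a-1$ for $k=b$. The partial sums at $k$ and $b-k$ add up to $a-1$, so this word is a palindrome. Its letters lie in $\{\lceil a/b\rceil-1,\lceil a/b\rceil\}$. Hence exactly $\min\{b,a-1\}$ of them are nonzero.

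\begin{Lem}\label{l:digits}
Let $\alpha\in(0,1)$ have $q<\infty$, in either convention. Then $p/q$ and $p'/q'$ are in lowest terms, $\rho(\alpha)=p/q$, and
\[
d_1\cdots d_q=\mathbf w(p/q),\qquad d'_1\cdots d'_{q'}=\mathbf w(p'/q').
\]
\end{Lem}

\begin{proof}
Put $s_k=d_1+\dots+d_k$. For $k\le q$ we have $F^k(\ell)=\ell_k+s_kt$. So (R2) gives
\begin{equation}\label{e:sums}
s_k\le k\rho\le s_k+1.
\end{equation}
Since $\ell_q\in H$, we have $F^{q+1}(\ell)=F(\ell)+pt$. Thus $\rho=p/q$, and $\ell_1,\dots,\ell_q$ form a cycle of $F$ modulo $t$. Only the last of these points is in $H$, so the least period is $q$. By (R3), $p/q$ is in lowest terms. For $k<q$ the number $k\rho$ is not an integer, so $s_k=\lfloor k\rho\rfloor$. The statements about the right digits follow by the symmetry.
\end{proof}

\begin{Lem}\label{l:rational}
Suppose that $\alpha\in(0,1)$ and $\rho(\alpha)=a/b$ in lowest terms. Then $F^b(\ell)\in[E\ell,r]+(a-1)t$. Moreover, $q=\infty$ if and only if $F^b(\ell)=\ell+at$.
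\end{Lem}

\begin{proof}
A cycle of $F$ modulo $t$ that avoids $[E\ell,r]$ is a cycle of $S$ in $(\ell,E\ell)$. Its multiplier exceeds $1$ by Lemma~\ref{l:expand}. The continuous periodic function $F^b(x)-x-at$ has a zero, and it cannot have positive derivative at all of its zeros. So some cycle contains a point $x\in[E\ell,r]$. Then $F(x)=F(\ell)+t$, and hence $F^b(\ell)=F^b(x)-t=x+(a-1)t$.

If $q<\infty$, then $q=b$ by Lemma~\ref{l:digits}, so $x\equiv\ell_b\in H$ modulo $t$ and $x\ne r$. If $q=\infty$, then $x\equiv\ell_b\notin H$, so $x=r$.
\end{proof}

\begin{Lem}\label{l:unique}
Suppose that $\alpha\in(0,1)$ has $q=\infty$, and put $\theta=\rho(\alpha)$. Then $d_k=\lfloor k\theta\rfloor-\lfloor(k-1)\theta\rfloor$ for all $k$, and the continued fraction in \eqref{e:xi} converges to $(1-\alpha)t$. In particular, $\alpha$ is determined by $\theta$.
\end{Lem}

\begin{proof}
The inequalities \eqref{e:sums} hold for all $k$. They give $s_k=\lfloor k\theta\rfloor$ unless $k\theta$ is an integer. In that case $F^k(\ell)=\ell+k\theta t$ by Lemma~\ref{l:rational}, so $s_k=k\theta$. The orbit of $\ell$ is an $S$-orbit in $[\ell,0)$, and Lemma~\ref{l:cyl} applies.
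\end{proof}

\subsection{The partition of the parameter interval}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first show that $\mathcal E=\{\alpha:q(\alpha)=\infty\}$. If $q=\infty$, then $q'=\infty$ by Proposition~\ref{p:relation}. All $\ell_k$ are then negative and all $r_k$ are positive, so $\alpha\in\mathcal E$.

Suppose that $q<\infty$. By \eqref{e:merge} and \eqref{e:relation}, $\ell_{q+1}=r_{q'+1}$. By (G1), $C$ sends the negative points of $[\ell,r]$ out of $\I$. So $T_\alpha^k(\ell)=\ell_k$ for $k\le q$. Also $C$ sends all of $H'$ out of $\I$, because $Cy<Br<\ell$ for $0<y<E^{-1}r$. By Lemma~\ref{l:digits}, exactly $j_0=\min\{q',p'-1\}$ of the digits $d'_1,\dots,d'_{q'}$ are nonzero. Therefore $T_\alpha^{j_0+1}(r)=r_{q'+1}$. It follows that
\[
T_\alpha^{q+1}(\ell)=\begin{cases}\ell_{q+1}=T_\alpha^{j_0+1}(r)&\text{if }C\ell_q\notin\I,\\[2pt] T_\alpha(\ell_{q+1})=T_\alpha^{j_0+2}(r)&\text{if }C\ell_q\in\I.\end{cases}
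\]
Thus $\alpha\notin\mathcal E$. This also proves (iii), once $J_{p/q}$ is identified with $\rho^{-1}(p/q)\setminus\mathcal E$.

Next we find the range of $\rho$. If $\alpha\notin\mathcal E$, then \eqref{e:relation} gives $(mn-m-n)p-(m-1)q=q'\ge1$, so $\rho(\alpha)>\rho_0$. If we had $\rho(\alpha)=\rho_0$ for some $\alpha>0$, then all of $(0,\alpha]$ would lie in $\mathcal E$ and have the same rotation number. This contradicts Lemma~\ref{l:unique}. By (R1) and \eqref{e:large}, $\rho$ maps $(0,1)$ onto $(\rho_0,\infty)$, and each fiber is a compact interval or a point.

If $\theta$ is irrational, then its fiber lies in $\mathcal E$ by Lemma~\ref{l:digits}. By Lemma~\ref{l:unique} the fiber is the single point $\xi(\theta)$.

Now let $\theta=a/b$ in lowest terms, with fiber $[\zeta,\eta]$. For $\alpha>\eta$, (R2) gives $F^b(\ell)>\ell+at$. For $\alpha<\zeta$, (R2) applied at $E\ell-t$, which has the same image as $\ell$, gives $F^b(\ell)<E\ell+(a-1)t$. By continuity and Lemma~\ref{l:rational},
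\begin{equation}\label{e:ends}
F^b(\ell)=E\ell+(a-1)t\ \text{ at }\alpha=\zeta,\qquad F^b(\ell)=r+(a-1)t\ \text{ at }\alpha=\eta.
\end{equation}
So $\zeta<\eta$ and $\eta\in\mathcal E$. By Lemma~\ref{l:unique}, $\eta=\xi(\theta)$, and $[\zeta,\eta)$ is disjoint from $\mathcal E$.

In all cases $\xi(\theta)=\max\rho^{-1}(\theta)$. Hence $\xi$ is strictly increasing and right-continuous, and its left limit at $\theta$ is $\min\rho^{-1}(\theta)$. This proves (i) and (ii).
\end{proof}

\subsection{The tree of words}\label{ss:tree}

\begin{Rmk}
Our left digit $d$ is the simplified digit $-(d+1)$ of \cite{CKS}. Let $p/q\in(k-1,k]$ with $k\in\mathbb N$, and let $v$ be the sequence of run lengths of $\mathbf w(p/q)$. By Lemma~\ref{l:digits}, the left digits on $J_{p/q}$ form the word called $\underline d(-k,v)$ there. The sequence $v$ depends only on $p/q$ modulo $1$, and not on $m$ or $n$. Comparison with the description of the intervals for $m=3$ and $k\ge2$ in \cite{CKS} shows that these sequences are the words of $\mathcal V$. For instance, $1/c$, $2/3$ and $2/5$ give $v=c$, $111$ and $212$. So the same tree indexes the intervals in every signature. The signature only decides where it is cut off, namely at the slope $\rho_0$.
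\end{Rmk}

\begin{Eg}
For $m=n=3$ the fraction $3/4$ has $p'/q'=2/1$. The left digits are $0110$, and $\ell_5=r_2$. This is the interval $\mathscr J_{1,1}$ of \cite{CKS}. For $m=4$ and $n=3$ we have $\rho_0=3/5$. The fraction $2/3$ has $p'/q'=1/1$, so on $J_{2/3}$ the left digits are $010$ and $\ell_3=ECr$.
\end{Eg}

\section{The size of the non-synchronization set}\label{s:size}

\subsection{Distances and Farey intervals}
A \emph{Farey interval of order $N$} is an interval $I=[a/b,a'/b')$ between consecutive fractions of denominator at most $N$. Let $I_N(\theta)$ be the one containing $\theta$. As $|I|=1/(bb')$ and $b+b'>N$,
\begin{equation}\label{e:farey}
N^{-2}\le|I|\le\frac{2}{N\min\{b,b'\}}.
\end{equation}

Fix a Farey interval $X$ whose closure lies in $(\rho_0,\infty)$, and consider only orders $N$ at least that of $X$. Countably many sets of the form $\xi(X)$ cover $\mathcal E$, and finitely many cover $\mathcal E\cap\Gamma$. By right-continuity, $\mathcal E\cap\Gamma$ contains one of them. So it suffices to prove Theorem~\ref{t:size} for $\xi(X)$.

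For $L>0$ we have
\begin{equation}\label{e:tail}
\big|\{\theta\in X:|I_N(\theta)|>L/N^2\}\big|\le 8/L.
\end{equation}
Indeed, by \eqref{e:farey} the smaller denominator $b$ of such an interval is less than $2N/L$. For each $b$ there are at most $2b$ of these intervals in $X$, each of length at most $2/(Nb)$.

\begin{Prop}\label{p:metric}
There are $c_1,c_2>0$ such that for all $N$ and all $\theta<\theta'$ in $X$,
\[
\begin{aligned}
\xi(\theta')-\xi(\theta)&\le e^{-c_1N}&&\text{if }I_N(\theta)=I_N(\theta'),\\
\xi(\theta')-\xi(\theta)&\ge e^{-c_2N}&&\text{otherwise.}
\end{aligned}
\]
\end{Prop}

\begin{proof}
The set $\xi(X)$ lies in a compact subinterval of $(0,1)$. In the first case $\lfloor k\theta\rfloor=\lfloor k\theta'\rfloor$ for $k\le N$, so the two left endpoints share $N$ digits. By Lemma~\ref{l:cyl} the difference is $O(\lambda^{-N})$. It is also bounded away from $1$, which gives the first bound.

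In the second case $(\theta,\theta']$ contains a fraction $a/b$ with $b\le N$, and $J_{a/b}$ lies between $\xi(\theta)$ and $\xi(\theta')$. The function $\alpha\mapsto F_\alpha^b(\ell(\alpha))$ has Lipschitz constant $e^{O(b)}$. By \eqref{e:ends}, its increase across $J_{a/b}$ is bounded below by a positive constant. Hence $|J_{a/b}|\ge e^{-c_2N}$.
\end{proof}

Since $h$ is monotone, for any $c>0$ and any integer $\kappa\ge2$ the series \eqref{e:series} converges if and only if
\begin{equation}\label{e:condense}
\sum_k\frac{1}{\kappa^{2k}\,h(e^{-c\kappa^k})}<\infty.
\end{equation}
Both conditions are equivalent to $\int_1^\infty u^{-3}h(e^{-u})^{-1}\,du<\infty$.

\subsection{Hausdorff measure: the case of convergence}
Suppose that \eqref{e:series} converges, and let $\varepsilon>0$. Put $\psi_k=h(\exp(-c_22^{k+1}))$. By \eqref{e:tail}, the set of $\theta\in X$ with $|I_{2^k}(\theta)|>\varepsilon\psi_k$ has measure at most $8/(\varepsilon4^k\psi_k)$. These bounds are summable by \eqref{e:condense}. So there are $k_0$ and $X'\subset X$, with $|X'|\ge|X|/2$, such that $|I_{2^k}(\theta)|\le\varepsilon\psi_k$ for all $\theta\in X'$ and $k\ge k_0$.

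Let $U$ be a set of small positive diameter $s$, and choose $k$ with $\exp(-c_22^{k+1})\le s<\exp(-c_22^k)$. By Proposition~\ref{p:metric}, $X\cap\xi^{-1}(U)$ lies in one Farey interval of order $2^k$. So $X'\cap\xi^{-1}(U)$ has outer measure at most $\varepsilon h(s)$. Summing over a cover gives $\mathcal H^h(\xi(X))\ge|X|/(2\varepsilon)$. Hence $\mathcal H^h(\xi(X))=\infty$.

\subsection{Hausdorff measure: the case of divergence}
Suppose that \eqref{e:series} diverges. A \emph{level $k$ interval} is a Farey interval of order $5^k$ contained in $X$. Its \emph{cost} is $h(\exp(-c_15^k))$, which bounds $h(\operatorname{diam}\xi(I))$ for each such interval $I$. Write this cost as $5^{-2k}g_k$. By \eqref{e:condense}, $\sum 1/g_k=\infty$. Given $\varepsilon>0$ and a large $k_0$, we will cover $X$ by intervals of levels at least $k_0$ and of total cost at most $4\varepsilon$. This gives $\mathcal H^h(\xi(X))=0$.

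Let $I$ be a level $k$ interval, with denominators $b$ and $b'$. Its \emph{children} are the level $k+1$ intervals inside it. The child at the endpoint of denominator $b$ has length $1/(bb'')$ with $b''>5^{k+1}-b\ge4b'$. So the first and last children together fill at most half of $I$. We call the other children \emph{inner}.

For $l\ge k$, let $I[l]$ be the level $l$ subinterval of $I$ at an endpoint of least denominator $b$. Then $|I[l]|\ge1/(5^lb)$. With \eqref{e:farey} and $b\le 5^k$, this gives
\begin{equation}\label{e:tip}
|I[l]|\ge\tfrac12\,5^{k-l}\,|I|,\qquad \operatorname{cost}(I[l])\le5^{k-l}g_l\,|I[l]|.
\end{equation}

\emph{The construction.} We select intervals in stages $k=k_0,k_0+1,\dots$. Let $v_k\le1$ be the measure of the part of $X$ not covered before stage $k$. If $v_k=0$ we stop, as $X$ is then covered. Otherwise put $M_k=\varepsilon/\sqrt{v_k}$. Call a level $k$ interval \emph{fresh} if it is disjoint from all intervals selected before stage $k$. Let $l(k)$ be the least $l\ge k$ with $5^{k-l}g_l\le M_k$. At stage $k$ select $I[l(k)]$ for every fresh level $k$ interval $I$. If there is no such $l$, select nothing.

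Call a level $k$ interval $I$ \emph{live} if it is not covered after stage $k$. Any interval selected so far that meets a live $I$ is strictly contained in $I$. It has an endpoint of denominator at most $5^k$, which must be an endpoint of $I$. So it lies in the first or last child of $I$, and all inner children of $I$ are fresh. This has two consequences:
\begin{itemize}
\item the live level $k$ intervals have total length at most $2v_{k+1}\le2v_k$;
\item the fresh level $k$ intervals have total length at least $v_k/2$ (trivially so for $k=k_0$).
\end{itemize}
By the second of these and \eqref{e:tip}, whenever $l(k)$ exists we have
\begin{equation}\label{e:gain}
\tfrac14\,5^{k-l(k)}\sqrt{v_k}\le\frac{v_k-v_{k+1}}{\sqrt{v_k}}\le2\big(\sqrt{v_k}-\sqrt{v_{k+1}}\big).
\end{equation}

\emph{The cost.} By \eqref{e:tip}, stage $k$ costs at most $M_k(v_k-v_{k+1})\le2\varepsilon(\sqrt{v_k}-\sqrt{v_{k+1}})$. So all stages together cost at most $2\varepsilon$. After stage $k$ we may complete the cover with the live level $k$ intervals. By \eqref{e:farey} there are at most $2v_k5^{2k}$ of them, so they cost at most $2v_kg_k$. It remains to show that $v_kg_k\le\varepsilon$ for some $k$.

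Suppose not. Then $g_l>\varepsilon/v_l\ge M_l$ for all $l\ge k_0$. For each $l$, consider the $k\in[k_0,l]$ with $5^{k-l}g_l\le M_k$. If there are none, then $1/g_l<5^{k_0-l}/M_{k_0}$, and these terms have a finite sum. Otherwise, assign $l$ to the largest such $k$. Then $k<l$ and $l\ge l(k)$. By maximality, $5^{k+1-l}g_l>M_{k+1}\ge M_k$. Using \eqref{e:gain}, the sum of $1/g_l$ over all $l$ assigned to a given $k$ is at most
\[
\sum_{l\ge l(k)}\frac{5^{k+1-l}}{M_k}=\frac{25}{4\varepsilon}\,5^{k-l(k)}\sqrt{v_k}\le\frac{50}{\varepsilon}\big(\sqrt{v_k}-\sqrt{v_{k+1}}\big).
\]
Summing over $k$ gives $\sum1/g_l<\infty$, a contradiction. This proves Theorem~\ref{t:size}(i).

\subsection{Packing measure}
Recall that $P_0^h(Z)$ is the limit, as $\delta\to0$, of the supremum of $\sum h(2\delta_i)$ over families of disjoint closed balls with centers in $Z$ and radii $\delta_i\le\delta$. The packing measure $\mathcal P^h(Z)$ is the infimum of $\sum P^h_0(Z_i)$ over countable covers $(Z_i)$ of $Z$. Let $\omega$ be the image under $\xi$ of Lebesgue measure on $X$. The implied constants below do not depend on $h$.

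For $\theta\in X$ and small $\delta$, the ball of radius $\delta$ about $\xi(\theta)$ contains $\xi(I_N(\theta))$, where $N=\lceil|\log\delta|/c_1\rceil$. So its $\omega$-measure is at least $N^{-2}\gg|\log2\delta|^{-2}$. Summing over disjoint balls gives $P_0^h(\xi(X))\ll\Lambda$.

For the lower bound, let $0<\Lambda'<\Lambda$. Choose $\delta_k\to0$ with $h(2\delta_k)\log^2(2\delta_k)\ge\Lambda'$, and let $N_k$ be the largest integer with $e^{-c_2N_k}>\delta_k$. The ball of radius $\delta_k$ about $\xi(\theta)$ has $\omega$-measure at most $|I_{N_k}(\theta)|$. Let $X'$ be the set of $\theta\in X$ with $|I_{N_k}(\theta)|\le16/(|X|N_k^2)$ for infinitely many $k$. By \eqref{e:tail}, $|X'|\ge|X|/2$.

Each point of $\xi(X')$ is thus the center of balls of arbitrarily small radius $\delta$ and $\omega$-measure $\ll h(2\delta)/\Lambda'$. By Vitali's covering theorem for Radon measures \cite[Theorem~2.8]{M}, any $Z\subset\xi(X')$ is covered, up to an $\omega$-null set, by disjoint balls of this kind that are centered in $Z$ and as small as we please. So $P^h_0(Z)$ is at least a constant times $\Lambda'$ times the outer $\omega$-measure of $Z$. Hence $\mathcal P^h(\xi(X))\gg\Lambda'$. This completes the proof of Theorem~\ref{t:size}.

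\section{The time needed to synchronize}

We first show that, outside a countable set of parameters, the orbits cannot meet earlier than Theorem~\ref{t:main} predicts.

\subsection{Accidental synchronization is countable}

\begin{Lem}\label{l:injective}
For all but countably many $\alpha$, the points $\ell_0,\ell_1,\dots$ are pairwise distinct.
\end{Lem}

\begin{proof}
Discard the countably many $\alpha$ for which $\ell$ is fixed by a nontrivial element of $G$. Then $G\cdot\ell$ contains neither $0$ nor $\infty$. It suffices to show that the product of the branches along a cycle of $R$ in $G\cdot\ell$ is nontrivial. We prove this in both conventions, so by the symmetry we may assume $r<\mu$.

Use $A^{-1}=BC^{-1}$ and $A=CB^{-1}$ to spell each step as a sequence of letters, in order of application. A step from a negative point is $B,(C^{-1},B)^d$, and a step from a positive point is $C,(B^{-1},C)^{d}$, with $d\ge0$. Here $C^{-1}$ acts on points $w$ to the right of $\I$. The letter $B^{-1}$ acts on points at most $\ell<-\nu$, and sends them to positive points. So every letter $C^{\pm1}$ acts on a positive point. Every letter $B^{\pm1}$ acts on a negative point, with one exception: a letter $B$ that follows $C^{-1}$ applied to some $w<\mu$.

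In that case the step ends at $w-t<-\nu$. By (G3), the next $n-1$ letters are all $B$. They lead to $C^{-1}w>w$, so the letter after them is $C^{-1}$. Delete each such string of $n$ letters $B$. This does not change the product.

The cyclic word that remains is nonempty, and no letter is adjacent to its inverse. By (G1), a run of equal letters $C^{\pm1}$ acts on a strictly monotone sequence of positive points of one $C$-orbit. So it has length at most $m-1$, and it is not the whole cycle. Likewise a run of equal letters $B^{\pm1}$ has length at most $n-1$ and is not the whole cycle. The word is therefore cyclically reduced in $\langle B\rangle*\langle C\rangle$, and hence nontrivial.
\end{proof}

\subsection{Summing over the intervals}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
Put $\tau(p/q)=\max\{q,j_0\}$. On $J_{p/q}$, synchronization occurs with $i,j\le\tau+2$.

Conversely, let $\alpha\in J_{p/q}$ be as in Lemma~\ref{l:injective}, and suppose that $\ell_a=r_b$. From $\ell_{q+1}=r_{q'+1}$ we get $\ell_{a+q'+1}=\ell_{b+q+1}$, so $a-q=b-q'$. If this number were negative, then $\ell_a<0<r_b$. So $a\ge q$ and $b\ge q'$. Thus $T^i_\alpha(\ell)=T^j_\alpha(r)$ forces $i\ge q$ and $j\ge j_0$.

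Since $\mathcal E$ is Lebesgue null, it now suffices to show that
\begin{equation}\label{e:goal}
\sum_{\tau(p/q)>N}|J_{p/q}|=\frac{(n-1)+(mn-m-n)}{t^2N}+O(N^{-2}).
\end{equation}
On $J_{p/q}$ the first $q$ left digits are constant. So $\ell_q\in(-t,t)$ is a smooth function of $\alpha$, with derivative $t\prod_{i<q}\ell_i^{-2}$. Hence
\begin{equation}\label{e:length}
|J_{p/q}|\le2\sup_{\alpha\in J_{p/q}}\prod_{i<q}\ell_i^2.
\end{equation}
Write $\rho=p/q$ and $\rho'=p'/q'$, and fix a large integer $k_0$. We split the sum into three parts.

\emph{Large $\alpha$: $\rho>k_0$.} Here \eqref{e:relation} gives $q'\ge p'>q$, so
\[
\tau=p'-1=q\big((n-1)\rho-1\big)-1.
\]
Every fraction with $(n-1)\rho>N+2$ has $\tau>N$. By \eqref{e:large}, these contribute $(n-1)/(t^2N)+O(N^{-2})$.

Any other fraction in this range with $\tau>N$ has $q\ge2$ and $q>N/((n-1)\rho)$. Suppose that $\rho\in(k,k+1]$. By \eqref{e:large}, $|\ell_i|\le|\ell|\le c/k$ for $i<q$, with a constant $c$; we take $k_0\ge2c$. There are at most $q$ fractions of denominator $q$ in $(k,k+1]$. By \eqref{e:length}, they contribute at most $2q(c/k)^{2q}$. The sum over $q\ge2$ and $k\ge N^{2/3}$ is $O(N^{-2})$. For $k<N^{2/3}$ we have $q\gg N^{1/3}$, and the sum is smaller than any negative power of $N$.

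\emph{Small $\alpha$: $\rho'>k_0$.} Here \eqref{e:relation} gives
\[
\tau=q=q'\big((mn-m-n)\rho'-(n-1)\big).
\]
By the symmetry, $\rho'=1/(t^2\alpha)+O(1)$ on $J_{p/q}$, and \eqref{e:length} holds with $\prod_{j<q'}r_j^2$ as the product. The same computation gives the contribution $(mn-m-n)/(t^2N)+O(N^{-2})$.

\emph{The middle range: $\rho,\rho'\le k_0$.} These intervals lie in a compact subset of $(0,1)$, and $\tau=O(q)$. By \eqref{e:length} and Lemma~\ref{l:expand}, $|J_{p/q}|=O(\lambda^{-q})$. So their contribution is exponentially small in $N$.

Adding the three parts gives \eqref{e:goal}.
\end{proof}

\end{document}
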